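\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor = blue, urlcolor = blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\subalg}{\mathcal{B}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\ba}{{\bar{a}}}
\newcommand{\imet}{(\cdot, \cdot)}
\newcommand{\splitmap}{\boldsymbol{s}}
\newcommand{\curv}{R_\nabla}
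\newcommand{\ricci}{\mathrm{Ricci}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Trq}{\mathrm{Tr}_q}

\begin{document}

\title[The Einstein condition via a Bochner identity]{The Einstein condition for quantum projective spaces via a Bochner identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matassa's theorem that quantum projective spaces satisfy the Einstein condition, with the exact Einstein constant and scalar curvature.
A Bochner identity reduces the Ricci tensor to two eigenvalues of Laplacians on functions, and these follow from one trace identity.
The proof needs no formula for the Riemann tensor and no computation with $R$-matrices.
It also gives the Einstein condition for all quantum irreducible flag manifolds and all $0 < q < 1$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
In the quantum Riemannian geometry of Beggs and Majid \cite{book}, one equips an algebra with a differential calculus $\Omega^\bullet$, a \emph{quantum metric} $g$ and a \emph{quantum Levi-Civita connection} $\nabla$.
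To contract the curvature of $\nabla$ one must first turn two-forms into two-tensors, by means of a map $\splitmap$ splitting the wedge product.
The outcome is the \emph{Ricci tensor}, and the \emph{Einstein condition} asks for it to be a multiple of $g$.

\subsection*{Quantum projective spaces}
Majid verified this condition for the quantum $2$-sphere \cite{majid}.
For the quantum projective space of complex dimension $r$, with the calculus of Heckenberger and Kolb \cite{hk04, hk06}, Matassa constructed $g$ and $\nabla$ in \cite{fubini} and proved the Einstein condition in \cite{source}.
That proof computes the Riemann tensor on generators and contracts it term by term, using the $R$-matrix relations of the calculus.

The closest work to ours is Matassa's later paper \cite{einstein}, which treats all quantum irreducible flag manifolds with the metrics and connections of \cite{bgko}.
It observes that, by covariance, the Ricci tensor is determined by two scalars.
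These are then controlled through the classical limit.
This gives the Einstein condition for $q$ near $1$, so it does not recover the theorem of \cite{source}, and the case of general $q$ is left there as an open problem.

\subsection*{Results}
Our main purpose is a short proof of the following result of \cite[Section 6]{source}.
Here $0 < q < 1$, $r \geq 1$ and $[n]_q = (q^n - q^{-n}) / (q - q^{-1})$.

\begin{theorem*}
In the one-parameter family of splitting maps \eqref{eq:splitting}, exactly one parameter value makes the Ricci tensor of the quantum projective space symmetric. For this value
\[
\ricci = - \frac{q^2}{1 + q^{2 r + 2}} [r + 1]_q \, g, \qquad
\scal = - q^{1 - r} [r]_q [r + 1]_q.
\]
\end{theorem*}

We keep the reduction to two scalars from \cite{einstein}, and the new step is to identify them.
The entries $p^{i j}$ of the projection generating the algebra have Hessians of pure type $(1, 1)$.
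For such functions a Bochner identity shows that the contracted curvature acts on $\del p^{i j}$ and $\delbar p^{i j}$ as a Laplacian acts on $p^{i j}$.
The two scalars are therefore eigenvalues of Laplacians, and we find them by differentiating the identities $\Trq(p \, \del p) = \Trq(p \, \delbar p) = 0$.

Both steps have classical models.
The first is behind Matsushima's theorem that Killing potentials on a Kähler--Einstein manifold are, up to constants, eigenfunctions of the Laplacian \cite{matsushima}.
The second is the way one finds the eigenvalue of a minimal immersion into a sphere \cite{takahashi}.
We also borrow from \cite{dkoss, bgko} the use of the center of the Levi factor to show that covariant maps vanish.

No result of \cite{source} or \cite{einstein} is assumed.
We use Takeuchi's equivalence, the basic structure of the calculus, and the existence of $g$ and $\nabla$, which is needed to state the theorem.
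The other two theorems announced in \cite{source}, on the presentation of the calculus and on the bimodule property of the Riemann tensor, also receive proofs of a few lines.
Finally, the same method answers the question from \cite{einstein}.

\begin{theorem*}
Every quantum irreducible flag manifold satisfies the Einstein condition for every $0 < q < 1$, with a non-zero Einstein constant.
\end{theorem*}

\subsection*{Organization}
Sections \ref{sec:preliminaries} and \ref{sec:projective} state the known results that we use.
Section \ref{sec:braiding} deals with the generalized braiding and the splitting maps.
Section \ref{sec:riemann} contains the Bochner identity, and Section \ref{sec:ricci} the proof of the main theorem.
Section \ref{sec:flags} treats irreducible flag manifolds.

\section{Preliminaries}
\label{sec:preliminaries}

This section fixes the representation-theoretic setting and records the form of Schur's lemma used throughout.

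\subsection{Quantum groups}

Let $\lieg$ be a complex simple Lie algebra and $\alpha_s$ a simple root with coefficient one in the highest root.
Let $\liel$ be the Levi factor obtained by omitting $\alpha_s$.
We write $\alg = \bbC_q[G]$, with the conventions of \cite{klsc, hk06}, and $\subalg \subset \alg$ for the left coideal subalgebra of $U_q(\liel)$-invariants.
Quantum projective spaces correspond to $\lieg = \mathfrak{sl}_{r + 1}$ and $s \in \{1, r\}$.

The words \emph{covariant} and \emph{coinvariant} refer to left $\alg$-coactions, which we also view as right $U_q(\lieg)$-actions.
The coinvariant elements of $\subalg$ are the scalars.
Finite-dimensional modules (always of type $1$) over $U_q(\lieg)$ and $U_q(\liel)$ are semisimple and obey the classical branching rules.
By the Peter--Weyl decomposition, the multiplicity of the adjoint module in $\subalg$ is the dimension of its $U_q(\liel)$-invariants.
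This is the dimension of the center of $\liel$, which is one.
We denote by $W \subset \subalg$ the unique copy of the adjoint module.

The \emph{charge} of a weight is its coefficient of $\alpha_s$.
It is constant on each simple $U_q(\liel)$-module and additive under tensor products.

\subsection{Takeuchi's equivalence}

Write $\subalg^+ = \subalg \cap \ker \varepsilon$.
Let $\cat$ be the category whose objects are the covariant $\subalg$-bimodules $M$ which are finitely generated on the left and satisfy $\subalg^+ M = M \subalg^+$.
Its \emph{morphisms} are the covariant \emph{left} $\subalg$-module maps.
Put $\Phi(M) = M / \subalg^+ M$, so that $[b m] = \varepsilon(b) [m] = [m b]$.

Takeuchi's equivalence \cite{takeuchi}, in the form recalled in \cite[Section 2.2]{dkoss}, says that $\Phi$ is a fully faithful functor from $\cat$ to $U_q(\liel)$-modules, under which $\cat$ is semisimple.
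It is monoidal via $[m \otimes n] \mapsto [m] \otimes [n]$, and the natural map
\begin{equation}
\label{eq:unit}
M \to \alg \otimes \Phi(M), \qquad m \mapsto m_{(-1)} \otimes [m_{(0)}]
\end{equation}
is injective.
Tensor products of bimodules are always over $\subalg$.
We say that $M$ has a given charge if $\Phi(M)$ does.
The following facts are standard.

\begin{lemma}
\label{lem:schur}
Morphisms in $\cat$ are bimodule maps, and they vanish between objects of different charges.
If $\Phi(M)$ is simple, every endomorphism of $M$ is a scalar.
The coinvariant elements of any object $M$ correspond to the invariants of $\Phi(M)$.
\end{lemma}

\begin{proof}
The map \eqref{eq:unit} sends $m b$ to $m_{(-1)} b \otimes [m_{(0)}]$, while a morphism $\phi$ becomes $\id \otimes \Phi(\phi)$.
These two operations commute, which proves the first claim.
The others hold because $\Phi$ is fully faithful, a coinvariant element being the same as a morphism $\subalg \to M$.
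\end{proof}

\section{Results on quantum projective spaces}
\label{sec:projective}

Here we list what we take from \cite{hk04, hk06, fubini}, in matrix notation.
The properties labeled (P1)--(P4) also hold for irreducible flag manifolds.

\subsection{The algebra and the calculus}

Let $u = (u^i_j)_{i, j = 0}^r$ be the matrix coefficients of $V(\omega_s)$ in a weight basis, ordered from the highest weight down.
The algebra $\subalg$ is generated by the entries $p^{i j} = u^i_0 S(u^0_j)$ of a matrix $p$.
With $\Trq(X) = \sum_{i = 0}^r q^{r - 2 i} X^{i i}$ we have
\begin{equation}
\label{eq:projection}
p^2 = p, \qquad \Trq(p) = q^r, \qquad \varepsilon(p^{i j}) = \delta_{i 0} \delta_{j 0}.
\end{equation}

The Heckenberger--Kolb calculus $\Omega^\bullet$ is covariant and bigraded, with $\diff = \del + \delbar$ and one-forms $\Omega = \Omega_+ \oplus \Omega_-$.
We write $\del_+ = \del$ and $\del_- = \delbar$.
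The letter $a$ always denotes a sign, and $\ba$ the opposite sign.
The left module $\Omega_a$ is generated by the entries of $\del_a p$, and $\dim \Phi(\Omega_a) = r$.
We have the matrix identities
\begin{equation}
\label{eq:calculus}
p \, \del p = 0, \qquad (\del p) p = \del p, \qquad
p \, \delbar p = \delbar p, \qquad (\delbar p) p = 0.
\end{equation}
The next two properties come from \cite{hk04} and \cite[Section 3]{hk06}, see in particular Proposition 3.11 of the latter.
\begin{itemize}
\item[(P1)] The bimodules $\Omega_\pm$ belong to $\cat$. The modules $\Phi(\Omega_\pm)$ are simple and dual to each other, and they have charges $\pm 1$ (after fixing the overall sign of the charge).
\item[(P2)] The map $\wedge: \Omega_a \otimes \Omega_\ba \to \Omega^{(1, 1)}$ is an isomorphism. We call its inverse $\ell_{a \ba}$.
\end{itemize}
By (P1) and Lemma \ref{lem:schur}, the coinvariant elements of $\Omega_\ba \otimes \Omega_a$ form a line.

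\subsection{The metric and the connection}

The Fubini--Study metric of \cite{fubini} is $g = g_{+ -} + g_{- +}$, where $g_{\ba a} = \Trq(\del_\ba p \otimes \del_a p)$.
By \cite[Section 6]{fubini} we have the following.
\begin{itemize}
\item[(P3)] The elements $g_{\ba a} \in \Omega_\ba \otimes \Omega_a$ are coinvariant and $\wedge(g) = 0$. There is a morphism $\imet: \Omega \otimes \Omega \to \subalg$ such that $(\omega, g^{(1)}) g^{(2)} = \omega = g^{(1)} (g^{(2)}, \omega)$ for all $\omega \in \Omega$.
\end{itemize}
The inverse metric $\imet$ vanishes on $\Omega_a \otimes \Omega_a$, which has non-zero charge.
We put
\[
n_a := \imet(g_{\ba a}),
\]
a coinvariant element of $\subalg$ and hence a scalar.

Next, let $\nabla: \Omega \to \Omega \otimes \Omega$ be the Levi-Civita connection of \cite[Sections 7 and 8]{fubini}.
\begin{itemize}
\item[(P4)] The left connection $\nabla$ is covariant, satisfies $\nabla \Omega_a \subset \Omega \otimes \Omega_a$, and is torsion-free, that is $\wedge \circ \nabla = \diff$. There is a bimodule map $\sigma$ on $\Omega \otimes \Omega$, the \emph{generalized braiding}, such that $\nabla(\omega b) = \nabla(\omega) b + \sigma(\omega \otimes \diff b)$.
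\end{itemize}
From the formulae defining $\nabla$ we retain only the type of their right-hand sides,
\begin{equation}
\label{eq:hessian}
\nabla(\del_a p^{i j}) \in \Omega_\ba \otimes \Omega_a.
\end{equation}
As for any bimodule connection \cite[Theorem 3.78]{book}, we have the connection
\[
\nabla_\otimes := \nabla \otimes \id + (\sigma \otimes \id)(\id \otimes \nabla)
\]
on $\Omega \otimes \Omega$. It is covariant, since $\nabla$ and hence $\sigma$ are.

\section{The generalized braiding}
\label{sec:braiding}

In this section we describe the splitting maps through (P2).
We then recover the presentation of the calculus in terms of $\sigma$, which is not needed in later sections.

\subsection{Splitting maps}

The following lemma is a standard consequence of torsion-freeness.

\begin{lemma}
\label{lem:sigma}
We have $\wedge \circ \sigma = - \wedge$.
Moreover $\sigma(\Omega_a \otimes \Omega) \subset \Omega \otimes \Omega_a$, and on $\Omega_a \otimes \Omega_\ba$ we have $\sigma = - \ell_{\ba a} \circ \wedge$.
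\end{lemma}

\begin{proof}
By (P4) we have $\sigma(\omega \otimes \diff b) = \nabla(\omega b) - \nabla(\omega) b$.
This gives the inclusion, and also $\wedge \sigma(\omega \otimes \diff b) = \diff(\omega b) - (\diff \omega) b = - \omega \wedge \diff b$.
As $\sigma$ preserves the charge, it maps $\Omega_a \otimes \Omega_\ba$ into $\Omega_\ba \otimes \Omega_a$.
The last claim now follows from (P2).
\end{proof}

We consider the bimodule maps $\splitmap: \Omega^2 \to \Omega \otimes \Omega$ with $\wedge \circ \splitmap = \id$ and
\begin{equation}
\label{eq:splitting}
\splitmap|_{\Omega^{(1, 1)}} = c_{+ -} \ell_{+ -} + c_{- +} \ell_{- +}, \qquad c_{+ -} + c_{- +} = 1.
\end{equation}
They exist for all such coefficients, because $\cat$ is semisimple.
Their values on $\Omega^{(2, 0)}$ and $\Omega^{(0, 2)}$ will play no role.
By Lemma \ref{lem:sigma}, condition \eqref{eq:splitting} says that $\splitmap \circ \wedge = c_{a \ba} \id - c_{\ba a} \sigma$ on $\Omega_a \otimes \Omega_\ba$.
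Hence these maps include the family of \cite[Proposition 4.1]{source}, with the same parameters.

\subsection{Presentation of the calculus}

By definition, $\Omega^\bullet$ is the quotient of the tensor algebra $T_\subalg(\Omega)$ by the ideal generated by the sums $\sum_i \diff b_i \otimes \diff b_i'$ for which $\sum_i b_i \diff b_i' = 0$.

\begin{theorem}
For quantum projective spaces, $\Omega^\bullet = T_\subalg(\Omega) / \langle \mathrm{im}(\id + \sigma) \rangle$.
\end{theorem}

\begin{proof}
The sub-bimodule $I = \mathrm{im}(\id + \sigma)$ lies in $\ker \wedge$ by Lemma \ref{lem:sigma}.
The Leibniz rules give
\[
\nabla \diff(b b') = (\nabla \diff b) b' + b \nabla \diff b' + (\id + \sigma)(\diff b \otimes \diff b'),
\]
so the elements $b$ with $\nabla \diff b \in I$ form a subalgebra.
Since $\wedge \nabla \diff p = \diff^2 p = 0$, it follows from \eqref{eq:hessian} and Lemma \ref{lem:sigma} that $\nabla \del p = \sigma \nabla \delbar p$.
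Thus the subalgebra contains the entries of $p$ and equals $\subalg$.
Applying $\nabla$ to a relation $\sum_i b_i \diff b_i' = 0$, we get $\sum_i \diff b_i \otimes \diff b_i' = - \sum_i b_i \nabla \diff b_i' \in I$.
\end{proof}

\section{Riemann tensor}
\label{sec:riemann}

In this section we establish two structural properties of the Riemann tensor and then prove the Bochner identity.
Only (P1)--(P4) are used.

\subsection{Bimodule map}

The \emph{Riemann tensor} is the left module map
\[
\curv := (\diff \otimes \id - (\wedge \otimes \id)(\id \otimes \nabla)) \circ \nabla: \Omega \to \Omega^2 \otimes \Omega.
\]
Since $\wedge \nabla = \diff$ and $\wedge \sigma = - \wedge$, we can write it as
\begin{equation}
\label{eq:curvature}
\curv = (\wedge \otimes \id) \circ \nabla_\otimes \circ \nabla.
\end{equation}

\begin{theorem}
\label{thm:riemann}
The Riemann tensor is a bimodule map, and $\curv(\Omega_a) \subset \Omega^{(1, 1)} \otimes \Omega_a$.
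\end{theorem}

\begin{proof}
It is a morphism in $\cat$ which sends $\Omega_a$ to $\Omega^2 \otimes \Omega_a$.
Both claims follow from Lemma \ref{lem:schur}, since $\Omega^{(j, k)}$ has charge $j - k$.
\end{proof}

We can therefore define the morphisms
\[
R_a := (\ell_{a \ba} \otimes \id) \circ \curv: \Omega_a \to \Omega_a \otimes \Omega_\ba \otimes \Omega_a.
\]

\subsection{The Bochner identity}

Define two \emph{Laplacians} by $\Box_a := \imet \circ \nabla \circ \del_a$.
They are covariant maps $\subalg \to \subalg$, so each acts on $W$ by a scalar, which we call $\lambda_a$.

\begin{proposition}
\label{prop:bochner}
If $f \in \subalg$ satisfies $\nabla \del_a f \in \Omega_\ba \otimes \Omega_a$, then
\[
(\id \otimes \imet) R_a(\del_a f) = \del_a \Box_a f.
\]
\end{proposition}

\begin{proof}
The inverse metric is parallel, in the sense that
\begin{equation}
\label{eq:parallel}
(\id \otimes \imet) \circ \nabla_\otimes = \diff \circ \imet.
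\end{equation}
Indeed, by the Leibniz rule the difference of the two sides is a morphism $\Omega \otimes \Omega \to \Omega$.
It vanishes because the source has even charges and the target odd ones.

By (P4) and Lemma \ref{lem:sigma}, $\nabla_\otimes$ maps $\Omega_\ba \otimes \Omega_a$ into $\Omega \otimes \Omega_\ba \otimes \Omega_a$.
So we can write
\[
\nabla_\otimes \nabla \del_a f = X + Y, \qquad
X \in \Omega_a \otimes \Omega_\ba \otimes \Omega_a, \quad
Y \in \Omega_\ba \otimes \Omega_\ba \otimes \Omega_a.
\]
By Theorem \ref{thm:riemann}, only $X$ contributes to \eqref{eq:curvature}.
Hence $\curv(\del_a f) = (\wedge \otimes \id) X$, that is $R_a(\del_a f) = X$.
On the other hand, \eqref{eq:parallel} gives $(\id \otimes \imet)(X + Y) = \diff \Box_a f$.
The component of this equation in $\Omega_a$ is the claim.
\end{proof}

\section{Ricci tensor}
\label{sec:ricci}

We now express the Ricci tensor through the eigenvalues $\lambda_\pm$, compute these for quantum projective spaces, and deduce the main theorem.

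\subsection{Definition and reduction to the Laplacians}

We follow \cite[Section 8.1]{book}.

\begin{definition}
The \emph{Ricci tensor} and the \emph{scalar curvature} are
\[
\ricci := (\imet \otimes \id \otimes \id)(\id \otimes \splitmap \otimes \id)(\id \otimes \curv)(g), \qquad
\scal := \imet(\ricci).
\]
\end{definition}

The next result again depends only on (P1)--(P4).

\begin{proposition}
\label{prop:ricci}
Suppose that, for both signs $a$, we have $n_a \neq 0$ and there is $f \in W$ with $\del_a f \neq 0$ and $\nabla \del_a f \in \Omega_\ba \otimes \Omega_a$.
Then for $\splitmap$ as in \eqref{eq:splitting} we have
\[
\ricci = c_{+ -} \lambda_+ \, g_{- +} + c_{- +} \lambda_- \, g_{+ -}.
\]
\end{proposition}

\begin{proof}
As $\imet$ vanishes on $\Omega_\ba \otimes \Omega_\ba$, Theorem \ref{thm:riemann} gives $\ricci = \sum_a c_{a \ba} \rho_a$, where
\[
\rho_a := (\imet \otimes \id \otimes \id)(\id \otimes R_a)(g_{\ba a}) \in \Omega_\ba \otimes \Omega_a.
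\]
This element is coinvariant, so $\rho_a = \mu_a g_{\ba a}$ for a scalar $\mu_a$.
The endomorphism $(\id \otimes \imet) R_a$ of $\Omega_a$ is a scalar by Lemma \ref{lem:schur}.
Evaluating it on $\del_a f$ with Proposition \ref{prop:bochner}, we see that this scalar is $\lambda_a$.
Now we contract all four legs of $(\id \otimes R_a)(g_{\ba a})$, starting either with the first pair or with the second. This gives
\[
\mu_a n_a = (\imet \otimes \imet)(\id \otimes R_a)(g_{\ba a}) = \lambda_a n_a,
\]
and hence $\mu_a = \lambda_a$.
\end{proof}

\subsection{Computation of the eigenvalues}

We return to quantum projective spaces.

\begin{lemma}
\label{lem:dimension}
We have $n_\pm = q^{\pm (r + 1)} [r]_q$.
\end{lemma}

\begin{proof}
By \eqref{eq:calculus} we have $\del p = (1 - p) (\del p) p$ and $\delbar p = p (\delbar p) (1 - p)$.
In view of the value of $\varepsilon(p)$, the only entries which can survive in $\Phi(\Omega)$ are $x_i = [\del p^{i 0}]$ and $y_i = [\delbar p^{0 i}]$ with $1 \leq i \leq r$.
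They span the $r$-dimensional spaces $\Phi(\Omega_\pm)$, so they are bases. We get
\[
[g_{+ -}] = \sum_{i = 1}^r q^{r - 2 i} x_i \otimes y_i, \qquad
[g_{- +}] = q^r \sum_{i = 1}^r y_i \otimes x_i.
\]
By (P3), the pairing induced by $\imet$ on $\Phi(\Omega)$ is inverse to $[g]$.
Thus $(y_i, x_j) = q^{2 i - r} \delta_{i j}$ and $(x_i, y_j) = q^{-r} \delta_{i j}$, which gives $n_\pm = \varepsilon(n_\pm) = \sum_{i = 1}^r q^{\pm 2 i}$.
\end{proof}

\begin{lemma}
\label{lem:eigenvalues}
Let $t = q^r / [r + 1]_q$. The entries of the matrix $p - t$ belong to $W$, and
\[
\lambda_+ = - q^2 [r + 1]_q, \qquad \lambda_- = - q^{-2 r} [r + 1]_q.
\]
\end{lemma}

\begin{proof}
The coaction is $p^{i j} \mapsto \sum_{k, l} u^i_k S(u^l_j) \otimes p^{k l}$, and $V(\omega_s) \otimes V(\omega_s)^*$ is the sum of the trivial and the adjoint module.
So $p$ is the sum of a numerical matrix and a matrix with entries in $W$.
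The numerical matrix commutes with $u$, hence is a scalar.
This scalar is $t$, since $\Trq(p) = q^r$ and $\Trq(1) = [r + 1]_q$.
It follows that $\Box_a p = \lambda_a (p - t)$.

By \eqref{eq:projection} and \eqref{eq:calculus} we have $\Trq(p \, \del_a p) = 0$ for both signs.
Applying $\nabla$ we get
\[
\Trq(\diff p \otimes \del_a p) + \Trq(p \, \nabla \del_a p) = 0,
\]
and then applying $\imet$ we get $n_a + \lambda_a (1 - t) q^r = 0$.
Since $1 - t = q^{-1} [r]_q / [r + 1]_q$, the result follows from Lemma \ref{lem:dimension}.
\end{proof}

\subsection{Einstein condition and scalar curvature}

We can now prove the main theorem.

\begin{theorem}
\label{thm:einstein}
For the quantum projective space of dimension $r$ and $\splitmap$ as in \eqref{eq:splitting},
\[
\ricci = - [r + 1]_q \left( c_{+ -} q^2 g_{- +} + c_{- +} q^{-2 r} g_{+ -} \right).
\]
We have $\wedge(\ricci) = 0$ if and only if $c_{+ -} = (1 + q^{2 r + 2})^{-1}$ and $c_{- +} = (1 + q^{-2 r - 2})^{-1}$.
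In this case
\[
\ricci = - \frac{q^2}{1 + q^{2 r + 2}} [r + 1]_q \, g, \qquad
\scal = - q^{1 - r} [r]_q [r + 1]_q.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:hessian} and the two lemmas above, Proposition \ref{prop:ricci} applies with $f$ a suitable entry of $p - t$.
This gives the first formula.
We have $\wedge(g_{+ -}) = - \wedge(g_{- +}) \neq 0$ by (P2) and (P3).
So $\wedge(\ricci) = 0$ if and only if $c_{+ -} \lambda_+ = c_{- +} \lambda_-$.
As $c_{+ -} + c_{- +} = 1$, this means $c_{a \ba} = \lambda_\ba / (\lambda_+ + \lambda_-)$, and then
\begin{equation}
\label{eq:constant}
\ricci = k g, \qquad k = \frac{\lambda_+ \lambda_-}{\lambda_+ + \lambda_-}, \qquad \scal = k (n_+ + n_-).
\end{equation}
It remains to insert the values from Lemmas \ref{lem:dimension} and \ref{lem:eigenvalues}.
\end{proof}

\section{Irreducible flag manifolds}
\label{sec:flags}

In this last section $\lieg$ and $\alpha_s$ are arbitrary, subject to the conditions of Section \ref{sec:preliminaries}.
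Properties (P1) and (P2) hold by \cite{hk04, hk06}.
By \cite[Theorems 6.12 and 6.14]{bgko} there is a quantum metric satisfying (P3), unique up to a scalar, and its Levi-Civita connection satisfies (P4).
We need one more known fact: the kernels of $\del$ and $\delbar$ on $\subalg$ consist of the scalars.
This is the case of the trivial line bundle in the Borel--Weil theorem of \cite{borel-weil}, combined with the $*$-structure of \cite{kahler}, which exchanges $\del$ and $\delbar$.

\begin{theorem}
Let $\subalg$ be a quantum irreducible flag manifold and $0 < q < 1$.
Then $n_+ / n_-$ is a positive number.
For $\splitmap$ as in \eqref{eq:splitting} with $c_{a \ba} = n_\ba / (n_+ + n_-)$, we have $\ricci = k g$ with $k \neq 0$.
\end{theorem}

\begin{proof}
\textit{The Hessians.}
As a $U_q(\liel)$-module we have $W = W_- \oplus W_0 \oplus W_+$, with charges $-1$, $0$, $1$ and with $W_\pm$ simple.
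By \eqref{eq:unit}, a covariant map from $W$ to an object $M$ is determined by the induced $U_q(\liel)$-module map $W \to \Phi(M)$.
Since $\Omega_a \otimes \Omega_a$ has charge $\pm 2$, we get $\nabla \del_a W \subset \Omega_\ba \otimes \Omega_a$.
Since $\del_a W \neq 0$, the map $w \mapsto [\del_a w]$ identifies $W_a$ with $\Phi(\Omega_a)$, and it kills the other two summands.

\textit{The metric.}
The module $W$ is self-dual, so there is a non-degenerate coinvariant element $e = \sum_i w_i \otimes w^i$ in $W \otimes_\bbC W$.
We take $\{w_i\}$ to be a weight basis.
The one-form $\sum_i w_i \del_a w^i$ is coinvariant and has non-zero charge, so it vanishes.
Hence the coinvariant tensor $\sum_i \diff w_i \otimes \diff w^i$ is killed by $\wedge$.
Its class under $\Phi$ is the part of $e$ in $(W_+ \otimes W_-) \oplus (W_- \otimes W_+)$, which is non-zero.
It is therefore a non-zero multiple of $g$, and we rescale $e$ so that it equals $g$.
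Applying $\imet \circ \nabla$ to $\sum_i w_i \del_a w^i = 0$ gives
\begin{equation}
\label{eq:flag-eigenvalue}
n_a + \lambda_a N = 0, \qquad N := \sum_i w_i w^i \in \bbC.
\end{equation}

\textit{Positivity.}
Let $\beta$ be the invariant bilinear form on $W$ inverse to $e$, so that $\beta(w^i, w_j) = \delta_{i j}$.
On $W_+ \oplus W_-$ it is the pairing induced by $\imet$.
Define $T$ by $\beta(x, y) = \beta(y, T x)$.
Invariance means $\beta(x X, y) = \beta(x, y S^{-1}(X))$ for $X \in U_q(\lieg)$, which gives $T(x X) = (T x) S^{-2}(X)$.
As $S^2$ is conjugation by $K_{2 \rho}$, Schur's lemma shows that $T$ is the action of $c K_{2 \rho}$ for some scalar $c \neq 0$. Then
\[
n_a = \sum_{w_i \in W_\ba} \beta(w_i, w^i) = \sum_{w_i \in W_\ba} \beta(w^i, T w_i) = c \, \mathrm{Tr}_{W_\ba}(K_{2 \rho}),
\]
and the last trace is a sum of real powers of $q$.
Thus $n_\pm \neq 0$ and $n_+ / n_- > 0$.

By \eqref{eq:flag-eigenvalue} we have $N \neq 0$ and $\lambda_a = - n_a / N$.
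Proposition \ref{prop:ricci} now applies, and \eqref{eq:constant} holds with $k = - n_+ n_- / (N (n_+ + n_-)) \neq 0$.
\end{proof}

\end{document}
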